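\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{definition}{{\bf Definition}}
\newtheorem*{remark}{{\bf Remark}}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Hess}{{\rm Hess}\,}
\newcommand{\dv}{{\rm div}}

\begin{document}

\baselineskip=16pt

\title{Static Cosmic Strings at Critical Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a connected non-compact oriented surface. We consider static, translation invariant solutions of the Einstein and abelian Higgs equations on $\RR^2\times X$ at critical coupling, with no symmetry imposed along $X$. We show that if the metric on $X$ is complete and the two warping factors lie between positive constants, then these factors are constant and the fields satisfy the first order Einstein--Bogomolny equations. This extends the equivalence theorem of Taubes to self-gravitating strings, for every value of the gravitational constant, and it rules out asymptotically conical equilibria of strings and antistrings. The main step is a spectral bound on the magnetic field that follows from the Einstein equations. Finally we obtain a partial result for closed surfaces.
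\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected oriented surface without boundary and $L\longrightarrow X$ a hermitian line bundle. A system of parallel cosmic strings at rest is described by a Lorentzian metric
\begin{equation}\label{metric}
-N^2\,\dd t^2\ +\ M^2\,\dd z^2\ +\ g
\end{equation}
on $\RR^2\times X$, a unitary connection $\dd_A-i(\alpha\,\dd t+\beta\,\dd z)$ with curvature $-iF$, and a section $\phi$ of $L\otimes\CC^n$. Here $g$ is a Riemannian metric on $X$ and $\dd_A$ is a connection on $L$. The real functions $N>0$, $M>0$, $\alpha$, $\beta$ and the section $\phi$ depend only on the point of $X$. All fields are taken to be smooth. The field equations are the Euler--Lagrange equations of the Lagrangian
\begin{equation}\label{lagrangian}
\frac{R}{2\kappa}\ -\ \frac12\,\langle D_\mu\phi,D^\mu\phi\rangle\ -\ \frac14\,F_{\mu\nu}F^{\mu\nu}\ -\ \frac18\,\big(1-|\phi|^2\big)^2\ ,
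\end{equation}
where $\kappa>0$ is proportional to Newton's constant. The coefficient $1/8$ is the critical coupling, at which the scalar and vector masses agree. The case $n=1$ is the ordinary abelian Higgs model, and $n>1$ gives semilocal strings \cite{GORS}.

Write $-iB\,\omega_g$ for the curvature of $\dd_A$ and $K$ for the Gauss curvature of $g$, and let $\Delta=\dv\,\nabla$. Linet \cite{Li} and Comtet and Gibbons \cite{CG} found that the field equations are satisfied when $N$ and $M$ are constant, $\alpha=\beta=0$, and
\begin{equation}\label{EB}
\bar\partial_A\phi\,=\,0\ ,\qquad B\,=\,\frac12\big(1-|\phi|^2\big)\ ,\qquad K\,=\,\frac{\kappa}{4}\big(1-|\phi|^2+\Delta|\phi|^2\big)\ .
\end{equation}
These are the Einstein--Bogomolny equations. Their solutions have been studied in depth, both on the plane and on the sphere (see, for instance, \cite{Ya2, Ya3, AGGP}).

It is natural to ask whether the first order system \eqref{EB} accounts for all static strings. Without gravity the answer is a theorem of Taubes \cite{Ta, JT}: every finite energy solution of the second order equations on the Euclidean plane satisfies the first two equations in \eqref{EB}, for one of the two orientations. With gravity, an equivalence theorem was proved by Yang \cite{Ya1} for product metrics, that is, for constant $N$ and $M$. That assumption is a strong one, because the Einstein equations for a product metric say directly that the stress tensor along $X$ vanishes. Strings which push or pull on each other have non-zero stress, and so they can only be described by non-constant $N$ and $M$. For the general metric \eqref{metric} the rotationally symmetric solutions have been analysed in \cite{Ga} and classified numerically in \cite{CLV}. As far as we know, the question has otherwise remained open.

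In this article we show that the answer is affirmative whenever $(X,g)$ is complete and non-compact and the factors $N$ and $M$ lie between two positive constants. This includes all the asymptotically conical spacetimes, where $N$ and $M$ tend to positive limits. There is no restriction on $\kappa$, on the deficit angle, or on the number and positions of the strings, and no decay is assumed for the matter fields.

The proof of Taubes has two steps. A maximum principle gives the bound
\begin{equation}\label{taubes}
|B|\ \leq\ \frac12\big(1-|\phi|^2\big)\ ,
\end{equation}
and a scaling identity says that the two sides have the same $L^2$-norm. We follow the same plan, and one of the Einstein equations takes the place of the scaling identity. The difficulty is in the first step. Gravity adds to the relevant Schr\"odinger operator a negative potential of size about $2\kappa B^2$, and the maximum principle is lost. This loss appears to be real: the numerical work \cite{CLV} finds a second branch of complete solutions, asymptotic to the Melvin universe, which have unbounded $N$ and $M$ and so are not of the form \eqref{EB}. Our main observation is that, for bounded warping factors, the Einstein equations themselves force the operator
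\begin{equation}\label{operator}
-\Delta\ +\ |\phi|^2\ -\ 2\kappa B^2
\end{equation}
to be non-negative. The constant $2\kappa$ is just large enough to recover \eqref{taubes}.

The article is organized as follows. In Section 2 we state the equivalence theorem and reduce it to the case of boost invariant fields. In Section 3 we prove that \eqref{operator} is non-negative. In Section 4 we deduce \eqref{taubes} and complete the proof. In Section 5 we see what the method gives when $X$ is closed, a case that we do not settle. The Appendix records the field equations.

For a concrete example, take $n=1$ and two parallel strings of opposite winding numbers. In flat space they attract. One might hope to hold them apart with the help of their own gravitational field, or by surrounding them with further strings, especially when the total deficit angle is close to $2\pi$ and the geometry is far from Euclidean. Our result says that no such arrangement is static and asymptotically conical. In every such spacetime $\phi$ is holomorphic or antiholomorphic, so all its zeros wind in the same direction.

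\section{Equivalence of the first and second order equations}

Norms, gradients and integrals are taken with respect to $g$, and integrals are over $X$. We write $D=\dd_A$, take hermitian products to be antilinear in the first entry, and put
\[
U\,=\,\frac12\big(1-|\phi|^2\big)\ ,\qquad J\,=\,{\rm Im}\,\langle\phi,D\phi\rangle\ ,\qquad e\,=\,\frac12\big(|D\phi|^2+B^2+U^2\big)\ .
\]

\begin{theorem}\label{main}
Take a solution of the field equations of \eqref{lagrangian} of the form described in Section 1. Suppose that $(X,g)$ is complete and non-compact, and that $N$ and $M$ are bounded above and below by positive constants. Then $N$ and $M$ are constant, $\alpha=\beta=0$, and the Einstein--Bogomolny equations \eqref{EB} hold for one of the two orientations of $X$.
\end{theorem}

\begin{definition}
A solution is \emph{boost invariant} if $\alpha=\beta=0$ and $N=M$. We then call $W$ the common value of $N$ and $M$, and put $\rho=W^2$ and $h=\log\rho$.
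\end{definition}

For boost invariant solutions the field equations are
\begin{align}
&K\ =\ \kappa\, e\ +\ \frac{\Delta W}{W}\ ,\label{Ett}\\
&\Big(\frac{2\Delta W}{W}+\frac{|\nabla W|^2}{W^2}\Big)\,g\ -\ \frac{2\,\Hess W}{W}\ =\ \kappa\,\Big({\rm Re}\,\langle D_{\cdot}\phi,D_{\cdot}\phi\rangle+(B^2-e)\,g\Big)\ ,\label{Eij}\\
&{\rm tr}_g\,D(\rho\,D\phi)\ =\ -\rho\,U\phi\ ,\label{higgs}\\
&\dd(\rho B)\ =\ \rho\,\star J\ .\label{maxwell}
\end{align}
The trace of \eqref{Eij} is $\Delta\rho=\kappa\rho\,(B^2-U^2)$, or equivalently
\begin{equation}\label{trace}
\Delta h\ +\ |\nabla h|^2\ =\ \kappa\,(B^2-U^2)\ .
\end{equation}
Reversing the orientation of $X$ changes the sign of $B$ and of the Hodge star, and so preserves all these equations. In the boost invariant case we can allow $W$ to be unbounded.

\begin{theorem}\label{boost}
Take a solution of \eqref{Ett}--\eqref{maxwell} such that $\inf W>0$ and the metric $W^{-2}g$ is complete. If
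\begin{equation}\label{diverge}
\int W^{-4}\ =\ \infty\ ,
\end{equation}
then $W$ is constant and \eqref{EB} holds for one of the two orientations of $X$.
\end{theorem}

\begin{remark}
Finite energy is not a hypothesis in either theorem. We will see that it follows from the Einstein equations.
\end{remark}

\begin{remark}
At a large distance $r$ from the axis, the Melvin type solutions found numerically in \cite{CLV} have $W\sim r^{2/3}$ and circumference $\sim r^{-1/3}$. They satisfy all the hypotheses of Theorem \ref{boost} except \eqref{diverge}. This indicates that \eqref{diverge} cannot be omitted.
\end{remark}

We will use three classical properties of a complete non-compact surface of non-negative curvature. Its total curvature is at most $2\pi$ \cite{CV, Hu}, its area is infinite \cite{Yau}, and its balls of radius $R$ have area at most $\pi R^2$. Let $r$ be the distance to a fixed point, and for $k\geq2$ let $\chi_k$ be the function $2-\log r/\log k$ truncated to take values in $[0,1]$. Then $\chi_k$ is Lipschitz with compact support, it equals $1$ on any given compact set when $k$ is large, and the area bound gives
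\begin{equation}\label{chi}
\int|\nabla\chi_k|^2\ \longrightarrow\ 0\ .
\end{equation}
The Dirichlet integral is conformally invariant, so \eqref{chi} also holds for every conformal metric.

\medskip
\noindent
\textbf{Proof of Theorem \ref{main}.}\,
We reduce the statement to Theorem \ref{boost}, which is proved in Sections 3 and 4. The $tt$-component of the Einstein equations is
\begin{equation}\label{constraint}
K-\frac{\Delta M}{M}\ =\ \kappa\,\varepsilon\ ,\qquad
\varepsilon\ =\ e+\frac{|\nabla\alpha|^2+|\phi|^2\alpha^2}{2N^2}+\frac{|\nabla\beta|^2+|\phi|^2\beta^2}{2M^2}\ .
\end{equation}
Therefore the complete metric $M^2g$ has curvature form
\begin{equation}\label{conformal}
(K-\Delta\log M)\,\omega_g\ =\ \big(\kappa\,\varepsilon+|\nabla\log M|^2\big)\,\omega_g\ \geq\ 0\ .
\end{equation}
It follows that $\varepsilon$ is integrable, that $g$ has infinite area, and that there are cut-off functions satisfying \eqref{chi}. In particular $\nabla\alpha$ and $\nabla\beta$ are in $L^2$. Moreover $\phi$ is not identically zero, for otherwise $\varepsilon\geq1/8$ everywhere.

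The $t$-component of the Maxwell equations is
\[
\dv\Big(\frac MN\,\nabla\alpha\Big)\ =\ \frac MN\,|\phi|^2\alpha\ .
\]
Multiplying by $\chi_k\arctan\alpha$ and integrating by parts, we get
\[
\int\chi_k\,\frac MN\,\Big(\frac{|\nabla\alpha|^2}{1+\alpha^2}+|\phi|^2\alpha\arctan\alpha\Big)\ \leq\ C\,\Vert\nabla\chi_k\Vert_{L^2}\Vert\nabla\alpha\Vert_{L^2}\ \longrightarrow\ 0\ .
\]
So $\alpha$ is constant and vanishes wherever $\phi\neq0$. Hence $\alpha=0$. The same argument with $N$ and $M$ interchanged gives $\beta=0$.

The $zz$-component of the Einstein equations now reads $K-\Delta N/N=\kappa e$. Comparing with \eqref{constraint}, the bounded function $s=N/M$ satisfies $\dv(M^2\nabla s)=0$. Thus
\[
\int M^2\,|\nabla(\chi_k s)|^2\ =\ \int M^2s^2\,|\nabla\chi_k|^2\ \longrightarrow\ 0\ ,
\]
and $s$ is constant. After rescaling $z$ the solution is boost invariant. Since $W$ lies between positive constants and $g$ is complete with infinite area, Theorem \ref{boost} applies.
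$\hfill{\Box}$

\section{A spectral bound for the magnetic field}

For a compactly supported Lipschitz function $y$ on $X$, put
\[
Q(y)\ :=\ \int\Big(|\nabla y|^2+|\phi|^2y^2-2\kappa B^2y^2\Big)\ .
\]
This is the quadratic form of the operator \eqref{operator}.

\begin{proposition}\label{spectral}
Under the hypotheses of Theorem \ref{boost}, we have $Q(y)\geq0$ for every compactly supported Lipschitz function $y$.
\end{proposition}

\begin{remark}
When $\phi=0$, $B=1/2$ and $W$ is constant, the curvature is $K=\kappa B^2$ and \eqref{operator} becomes $-\Delta-2K$. This is the operator in the eigenvalue estimate of Lichnerowicz \cite{Lic}. Our proof uses Bochner's formula as he does, in the dual form that is familiar from H\"ormander's $L^2$-method \cite{Ho}. Weighted Bochner formulae adapted to static spacetimes appear in \cite{LX}. For solutions of \eqref{EB} on compact surfaces, a related positivity comes from the moment map description used in \cite{AGGP}. Here the first order equations are not available.
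\end{remark}

The proposition will follow from two lemmas about the operator
\[
\mathcal{L}\psi\ :=\ \rho\ \dv\big(\rho^{-1}\nabla\psi\big)\ =\ \Delta\psi-\nabla h\cdot\nabla\psi\ .
\]
Notice that its weight is $\rho^{-1}$, whereas the weight in the matter equations is $\rho$.

\begin{lemma}\label{bochner}
Suppose that \eqref{Ett} and \eqref{Eij} hold. Let $\psi\in C^\infty_c(X)$, and let $Z$ be the vector field obtained by rotating $\nabla\psi$ through a right angle. Then
\[
2\kappa\int\Big(B^2\,|\nabla\psi|^2+|D_Z\phi|^2\Big)\ \leq\ \int(\mathcal{L}\psi)^2\ .
\]
\end{lemma}

\begin{proof}
Write $V=\nabla\psi$. Because $X$ has dimension two,
\[
\Hess W(Z,Z)+\Hess W(V,V)\ =\ |V|^2\,\Delta W\ .
\]
Evaluate \eqref{Eij} on $(Z,Z)$ and eliminate $e$ by means of \eqref{Ett}. This gives
\[
\kappa\big(B^2|V|^2+|D_Z\phi|^2\big)\ =\ \frac{2\,\Hess W(V,V)}{W}+\Big(K-\frac{\Delta W}{W}+\frac{|\nabla W|^2}{W^2}\Big)|V|^2\ .
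\]
In terms of $h=2\log W$, the right-hand side is
\begin{equation}\label{null}
K|V|^2\ +\ \Hess h(V,V)\ -\ \frac12|V|^2\Delta h\ +\ \frac12(\nabla h\cdot V)^2\ .
\end{equation}
The symmetry of $\Hess\psi$ implies that
\[
\dv\Big((\nabla h\cdot V)\,V-\frac12|V|^2\,\nabla h\Big)\ =\ \Hess h(V,V)-\frac12|V|^2\Delta h+(\nabla h\cdot V)\,\Delta\psi\ .
\]
Hence the two middle terms of \eqref{null} have integral $-\int(\nabla h\cdot V)\,\Delta\psi$. For the first term, Bochner's formula gives
\[
\int K|V|^2\ =\ \int\Big((\Delta\psi)^2-|\Hess\psi|^2\Big)\ \leq\ \frac12\int(\Delta\psi)^2\ .
\]
So the integral of \eqref{null} is at most $\frac12\int(\Delta\psi-\nabla h\cdot V)^2$, as claimed.
\end{proof}

Since $\rho^{-1}g$ is complete, its distance function provides a second sequence of cut-off functions. These are compactly supported Lipschitz functions $\eta_k$, with values in $[0,1]$, that equal $1$ on any given compact set for large $k$ and satisfy
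\begin{equation}\label{eta}
\sup\ \rho\,|\nabla\eta_k|^2\ \longrightarrow\ 0\ .
\end{equation}

\begin{lemma}\label{dense}
Under the hypotheses of Theorem \ref{boost}, the space $\mathcal{L}\big(C^\infty_c(X)\big)$ is dense in $L^2(X,g)$.
\end{lemma}

\begin{proof}
Let $v\in L^2$ be orthogonal to this space. Then $\zeta=\rho v$ solves $\dv(\rho^{-1}\nabla\zeta)=0$ in the sense of distributions, so it is smooth by elliptic regularity. We now use Yau's argument for square integrable harmonic functions \cite{Yau}. Multiplying the equation by $\eta_k^2\zeta$ and integrating,
\[
\int\rho^{-1}|\nabla(\eta_k\zeta)|^2\ =\ \int\rho^{-1}\zeta^2\,|\nabla\eta_k|^2\ =\ \int v^2\,\rho\,|\nabla\eta_k|^2\ \longrightarrow\ 0\ .
\]
Thus $\zeta$ is constant and $v$ is a multiple of $\rho^{-1}$. By \eqref{diverge} the function $\rho^{-1}$ is not in $L^2$, and so $v=0$.
\end{proof}

\noindent
\textbf{Proof of Proposition \ref{spectral}.}\,
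Let $\psi$ and $Z$ be as in Lemma \ref{bochner}. Integrating by parts and using the Maxwell equation \eqref{maxwell},
\[
\int yB\,\mathcal{L}\psi\ =\ -\int\rho^{-1}\,\nabla(y\rho B)\cdot\nabla\psi\ =\ -\int\Big(B\,\nabla y\cdot\nabla\psi+y\,(\star J)(\nabla\psi)\Big)\ .
\]
We have $|(\star J)(\nabla\psi)|=|J(Z)|\leq|\phi|\,|D_Z\phi|$. So the Cauchy--Schwarz inequality and Lemma \ref{bochner} give
\begin{align*}
\Big(\int yB\,\mathcal{L}\psi\Big)^2\ &\leq\ \int\big(|\nabla y|^2+|\phi|^2y^2\big)\cdot\int\big(B^2|\nabla\psi|^2+|D_Z\phi|^2\big)\\
&\leq\ \frac{1}{2\kappa}\int\big(|\nabla y|^2+|\phi|^2y^2\big)\cdot\int(\mathcal{L}\psi)^2\ .
\end{align*}
By Lemma \ref{dense} we can let $\mathcal{L}\psi$ converge to $yB$ in $L^2$. If $yB\neq0$, dividing the limiting inequality by $\int y^2B^2$ gives $Q(y)\geq0$. If $yB=0$ there is nothing to prove.
$\hfill{\Box}$

\section{A pointwise bound for the magnetic field}

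In this section we show that a failure of \eqref{taubes} would produce a function on which $Q$ is negative, and we use this to prove Theorem \ref{boost}.

\begin{proposition}\label{pointwise}
Under the hypotheses of Theorem \ref{boost}, we have $|B|\leq U$ everywhere on $X$.
\end{proposition}

We begin with the differential equations for $U$ and $B$, which are the curved versions of those in \cite{JT}. Since $\dd U=-{\rm Re}\,\langle\phi,D\phi\rangle$, equation \eqref{higgs} gives
\begin{equation}\label{Ueq}
\Delta U+\nabla h\cdot\nabla U\ =\ |\phi|^2U-|D\phi|^2\ .
\end{equation}
In a positively oriented orthonormal frame, put $\sigma=D_1\phi+iD_2\phi$. Its norm does not depend on the frame, and it vanishes exactly where $\bar\partial_A\phi$ does. We have
\[
|\sigma|^2\,=\,|D\phi|^2-2\,{\rm Im}\,\langle D_1\phi,D_2\phi\rangle\ ,\qquad
\star\,\dd J\,=\,2\,{\rm Im}\,\langle D_1\phi,D_2\phi\rangle-|\phi|^2B\ .
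\]
Write \eqref{maxwell} as $\dd B+B\,\dd h=\star J$. Taking the divergence and using $\dv(\star J)=-\star\dd J$, we find
\[
\Delta B+\nabla h\cdot\nabla B\ =\ |\phi|^2B+|\sigma|^2-|D\phi|^2-B\,\Delta h\ .
\]
Subtracting \eqref{Ueq} and using \eqref{trace}, the difference $\mu=B-U$ satisfies
\begin{equation}\label{mueq}
\Delta\mu+\nabla h\cdot\nabla\mu\ =\ \big(|\phi|^2-\kappa B(B+U)\big)\,\mu\ +\ |\sigma|^2\ +\ B\,|\nabla h|^2\ .
\end{equation}

\begin{lemma}\label{test}
Take a solution of \eqref{Ett}--\eqref{maxwell} with $U\geq0$. Let $\Omega$ be a connected component of the open set $\{|B|>U\}$, and let $f$ be equal to $|B|-U$ on $\Omega$ and to zero elsewhere. Then every compactly supported Lipschitz function $\eta$ satisfies
\[
Q(\eta f)\ \leq\ \frac32\int\Big(f^2\,|\nabla\eta|^2-\kappa\,\eta^2f^4\Big)\ .
\]
\end{lemma}

\begin{proof}
The function $B$ has no zeros in $\Omega$. Reversing the orientation if necessary, we may assume that it is positive there. Then $f=\mu$ on $\Omega$, and $f$ is locally Lipschitz on $X$ because $\mu$ vanishes on the boundary of $\Omega$. Put $P=B+U$. On $\Omega$ we have
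\begin{equation}\label{algebra}
B-\frac f2\ =\ \frac P2\ \geq\ \frac f2\ ,\qquad\quad 2B^2-\frac{P^2}{2}\ =\ \frac{f\,(3B+U)}{2}\ \geq\ \frac{3f^2}{2}\ .
\end{equation}

Multiply \eqref{mueq} by $\eta^2f$ and integrate. The two terms on the left become
\begin{align*}
\int\eta^2f\,\Delta\mu\ &=\ \int\Big(f^2|\nabla\eta|^2-|\nabla(\eta f)|^2\Big)\ ,\\
\int\eta^2f\,\nabla h\cdot\nabla\mu\ &=\ -\int\eta f^2\,\nabla h\cdot\nabla\eta\ -\ \frac12\int\eta^2f^2\big(\kappa fP-|\nabla h|^2\big)\ ,
\end{align*}
where the second line uses \eqref{trace}. Collecting terms by means of $B-f/2=P/2$, we obtain
\begin{align*}
\int\Big(|\nabla(\eta f)|^2&+|\phi|^2\eta^2f^2-\frac\kappa2\,P^2\eta^2f^2\Big)\\
&=\ \int\Big(f^2|\nabla\eta|^2-\eta f^2\,\nabla h\cdot\nabla\eta-\frac12\,\eta^2fP\,|\nabla h|^2-\eta^2f\,|\sigma|^2\Big)\ .
\end{align*}
Now $P\geq f$ and $|\eta\,\nabla h\cdot\nabla\eta|\leq\frac12\eta^2|\nabla h|^2+\frac12|\nabla\eta|^2$, so the right-hand side is at most $\frac32\int f^2|\nabla\eta|^2$. By the second inequality in \eqref{algebra}, the left-hand side is at least $Q(\eta f)+\frac32\kappa\int\eta^2f^4$.
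\end{proof}

\noindent
\textbf{Proof of Proposition \ref{pointwise}.}\,
The surface $X$ is non-compact, by \eqref{diverge}. The metric $W^2g$ is complete, because $W^{-2}g$ is complete and $\inf W>0$. As in \eqref{conformal}, its curvature form is $(\kappa e+|\nabla\log W|^2)\,\omega_g\geq0$. Hence $\kappa\int e\leq2\pi$, and both $B$ and $U$ are in $L^2$.

Let $U_-=\max(-U,0)$. Wherever $U_->0$ we have $|\phi|>1$. So multiplying \eqref{Ueq} by $\rho\,\eta_k^2U_-$ and integrating gives
\[
\int\rho\,\eta_k^2\,U_-^2\ \leq\ \int\rho\,\Big(U_-^2\,|\nabla\eta_k|^2-|\nabla(\eta_kU_-)|^2\Big)\ \leq\ \int U^2\rho\,|\nabla\eta_k|^2\ .
\]
The last integral tends to zero by \eqref{eta}, and therefore $U\geq0$.

Suppose that $\{|B|>U\}$ is not empty, and let $f$ be the function attached by Lemma \ref{test} to one of its components. That lemma and Proposition \ref{spectral} give
\[
\kappa\int\eta_k^2\,f^4\ \leq\ \int f^2\,|\nabla\eta_k|^2\ \leq\ \int B^2\,|\nabla\eta_k|^2\ .
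\]
Since $\inf\rho>0$, the last integral again tends to zero. Thus $f=0$, which is a contradiction.
$\hfill{\Box}$

\medskip
\noindent
\textbf{Proof of Theorem \ref{boost}.}\,
We have just seen that $W^2g$ is complete with non-negative curvature, so there are cut-off functions satisfying \eqref{chi}. By Proposition \ref{pointwise} and \eqref{trace} we have $|\nabla h|^2\leq-\Delta h$. Multiplying by $\chi_k^2$, integrating by parts and applying the Cauchy--Schwarz inequality,
\[
\int\chi_k^2\,|\nabla h|^2\ \leq\ 4\int|\nabla\chi_k|^2\ \longrightarrow\ 0\ .
\]
So $W$ is constant, and \eqref{trace} shows that $B^2=U^2$ everywhere.

By \eqref{Ueq}, the non-negative function $U$ satisfies $\Delta U\leq|\phi|^2U$. The strong maximum principle implies that it is either identically zero or everywhere positive. As $X$ is connected, in both cases we can choose the orientation so that $B=U$. Then $\mu=0$, and \eqref{mueq} reduces to $|\sigma|^2=0$. These are the first two equations of \eqref{EB}. Finally, \eqref{Ett} and \eqref{Ueq} give
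\[
K\ =\ \kappa\Big(\frac12|D\phi|^2+U^2\Big)\ =\ \frac\kappa2\,\big(U-\Delta U\big)\ ,
\]
which is the third.
$\hfill{\Box}$

\section{Strings on closed surfaces}

When $X$ is closed, condition \eqref{diverge} fails and $\mathcal{L}$ has a one-dimensional cokernel. We do not know whether the equivalence holds in this case. The arguments above still restrict the way in which it could fail.

\begin{proposition}\label{closed}
Take a solution of \eqref{Ett}--\eqref{maxwell} on a closed surface. Then either $W$ is constant and \eqref{EB} holds for one of the two orientations, or else the set $\{|B|>U\}$ is non-empty and connected.
\end{proposition}

\begin{proof}
All the cut-off functions can now be taken equal to $1$. As in Section 4 we have $U\geq0$, and if $\{|B|>U\}$ is empty, the proof of Theorem \ref{boost} gives the first alternative.

The proof of Lemma \ref{dense} shows that the closure of $\mathcal{L}(C^\infty(X))$ is the orthogonal complement of $\rho^{-1}$. So the proof of Proposition \ref{spectral} gives $Q(y)\geq0$ for all Lipschitz functions $y$ such that $\int\rho^{-1}By=0$.

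Suppose that $\{|B|>U\}$ has two distinct components, with associated functions $f_1$ and $f_2$. By Lemma \ref{test}, both $Q(f_1)$ and $Q(f_2)$ are negative. The components are disjoint, so $Q$ is negative definite on the plane spanned by $f_1$ and $f_2$. This plane contains a non-zero function with $\int\rho^{-1}By=0$, which is a contradiction.
\end{proof}

\begin{remark}
Proposition \ref{closed} excludes symmetric configurations of strings and antistrings, such as a string at one pole of a sphere and its mirror image, with opposite flux, at the other. Indeed, suppose that a diffeomorphism of $X$ preserves the function $|\phi|$ and changes the sign of the function $B$. It interchanges the disjoint open sets $\{B>U\}$ and $\{B<-U\}$, so both must be empty. Then $B=U$ for one orientation, and the symmetry forces $B=U=0$. By \eqref{Ueq} and \eqref{Ett}, the solution is the vacuum on a flat torus.
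\end{remark}

\section*{Appendix}

We record here the formulae from which the equations of Section 2 are obtained. The Ricci tensor of the doubly warped metric \eqref{metric} has the non-zero components
\begin{gather*}
{\rm Ric}^t_{\ t}\,=\,-\frac{\Delta N}{N}-\frac{\nabla N\cdot\nabla M}{NM}\ ,\qquad
{\rm Ric}^z_{\ z}\,=\,-\frac{\Delta M}{M}-\frac{\nabla N\cdot\nabla M}{NM}\ ,\\
{\rm Ric}\,\vert_{TX}\,=\,Kg-\frac{\Hess N}{N}-\frac{\Hess M}{M}\ .
\end{gather*}
Hence the Einstein tensor is given by
\begin{gather*}
G^t_{\ t}\,=\,-K+\frac{\Delta M}{M}\ ,\qquad G^z_{\ z}\,=\,-K+\frac{\Delta N}{N}\ ,\\
G\,\vert_{TX}\,=\,\Big(\frac{\Delta N}{N}+\frac{\Delta M}{M}+\frac{\nabla N\cdot\nabla M}{NM}\Big)\,g-\frac{\Hess N}{N}-\frac{\Hess M}{M}\ .
\end{gather*}
Denote the spacetime metric by $\gamma$. The field equations of \eqref{lagrangian} are
\[
G_{\mu\nu}\,=\,\kappa\,T_{\mu\nu}\ ,\qquad D^\mu D_\mu\phi\,=\,-U\phi\ ,\qquad \nabla^\mu F_{\mu\nu}\,=\,-{\rm Im}\,\langle\phi,D_\nu\phi\rangle\ ,
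\]
where
\[
T_{\mu\nu}\,=\,{\rm Re}\,\langle D_\mu\phi,D_\nu\phi\rangle+F_{\mu\lambda}F_\nu^{\ \lambda}-\gamma_{\mu\nu}\Big(\frac12\langle D_\lambda\phi,D^\lambda\phi\rangle+\frac14F_{\lambda\tau}F^{\lambda\tau}+\frac12U^2\Big)\ .
\]
For the fields of Section 1 this gives $T^t_{\ t}=-\varepsilon$, with $\varepsilon$ as in \eqref{constraint}. When $\alpha=\beta=0$ we have $T^t_{\ t}=T^z_{\ z}=-e$, and $\kappa\,T\vert_{TX}$ is the right-hand side of \eqref{Eij}. The matter equations take the forms used in Section 2 because the volume element of $\gamma$ is $NM\,\dd t\,\dd z\,\omega_g$.

\end{document}
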